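# Scalar curvature and the Teichmüller metric: a polynomial threshold, quadratic decay, and a counterexample

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $g\ge2$ and put $k=3g-3$, $n=2k$. Let $\mathcal T$ be the Teichmüller space of a closed surface of genus $g$, with Teichmüller norm $\|\cdot\|_T$, distance $d_T$, and hyperbolic systole $\operatorname{sys}$. A *finite cover of moduli space* is a quotient $M=\mathcal T/\Gamma$, where $\Gamma$ has finite index in the mapping class group. Metrics on $M$ are $\Gamma$-invariant metrics on $\mathcal T$. The thick part $M_\varepsilon=\{\operatorname{sys}\ge\varepsilon\}$ is compact. Let $\rho$ be the Teichmüller distance in $M$ from a base point.

### Previous results

Farb and Weinberger found complete metrics of uniformly positive scalar curvature on finite covers of moduli space [F, Theorem 4.5]. Leuzinger [Le] showed that such a metric cannot be bi-Lipschitz to the Teichmüller metric. Liu and Wu [LW] state two stronger results.

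* **(LW1)** If a metric $h$ on $M$ satisfies $\|\cdot\|_h\ge c\|\cdot\|_T$ for some $c>0$, then $\inf\operatorname{Sc}_h<0$.
* **(LW2)** No complete metric on $\mathcal T$ in the quasi-isometry class of $d_T$ has uniformly positive scalar curvature.

Wu [Wu] excluded nonnegative scalar curvature for complete finite-volume *Hermitian* metrics. Two later general theorems apply to metrics of *bounded geometry* on $\mathcal T$.

* The theorem of Wang and Zhu [WZ], combined with [Mc] and [BBF], gives $\inf\operatorname{Sc}<0$ in the bi-Lipschitz class of $d_T$.
* The theorem of Wang, Xie and Yu [WXY1] gives decay of scalar curvature in the quasi-isometry class, at a rate depending on the control function for the asymptotic dimension.

### New results

The main theorem (LW1) cannot be strengthened as it stands, because **it is false**. We prove its conclusion under a distortion hypothesis of optimal order, and we strengthen (LW2) to an estimate of optimal order. A single example proves both optimality statements and disproves (LW1).

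**Theorem A.** *There is $\delta=\delta(g)>0$ with the following property. Let $h$ be a Riemannian metric on a finite cover $M$ of moduli space, and let $2\le\Lambda\le\varepsilon^{-\delta}$. If*
$$\Lambda^{-1}\|\cdot\|_T\le\|\cdot\|_h\le\Lambda\|\cdot\|_T\quad\text{on }M_\varepsilon,$$
*then $\min_{M_\varepsilon}\operatorname{Sc}_h<-\Lambda^{-1/\delta}$.*

In particular, $\inf\operatorname{Sc}_h<0$ whenever
$$C^{-1}\operatorname{sys}^{\delta'}\|\cdot\|_T\le\|\cdot\|_h\le C\operatorname{sys}^{-\delta'}\|\cdot\|_T$$
for some $C$ and some $0\le\delta'<\delta$. The distortion may be unbounded in both directions, and $h$ may be incomplete. Nothing is assumed about derivatives of $h$ or about the complex structure.

**Theorem B.** *There is $R_0=R_0(g)$ with the following property. Let $h$ be any Riemannian metric on $\mathcal T$ with $d_h\ge\varphi(d_T)$, where $\varphi$ is nondecreasing. If $R\ge R_0$ and $\varphi(R/2)>0$, then every closed Teichmüller ball of radius $R$ contains a point where*
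$$\operatorname{Sc}_h\le\frac{4\pi^2(n-1)}{\varphi(R/2)^2}.$$

Thus the one-sided bound $d_h\ge L^{-1}d_T-K$ already forces quadratic decay. No invariance or bounded geometry is needed.

**Theorem C.** *Let $\Gamma$ be any torsion-free subgroup of finite index, and let $\eta>0$. There are a complete Riemannian metric $h$ on $M=\mathcal T/\Gamma$ and constants $c,C>0$ such that*

1. $\|\cdot\|_T\le\|\cdot\|_h\le C\operatorname{sys}^{-3}\|\cdot\|_T$;
2. $d_T\le d_h\le(1+\eta)d_T+\eta$ *on $\mathcal T$;*
3. $\operatorname{Sc}_h\ge c(1+\rho)^{-2}>0$.

So (LW1) fails in every genus, and "uniformly" cannot be removed from (LW2). The quadratic rate from Theorem B is optimal. By Theorems A and C, the least distortion on $M_\varepsilon$ that permits nonnegative scalar curvature lies between two positive powers of $1/\varepsilon$. We do not determine the optimal exponent.

The error in the proof of (LW1) is Theorem 5.2 of the arXiv version of [LW]. It asserts that a complete aspherical manifold with hyperspherical universal cover cannot have positive scalar curvature. The paraboloid $\{x_{n+1}=|x|^2\}$ is a counterexample, since it projects to $\mathbb R^n$ by a $1$-Lipschitz diffeomorphism. Under that hypothesis, the Gromov–Lawson argument excludes only *uniformly* positive scalar curvature. The error does not affect (LW2).

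**Sources of the methods.** Theorem A uses Gromov's twisting by real powers of a line bundle [Gr] (see [BC] for recent scalar curvature applications on closed manifolds), and a cutoff in the spirit of Cheeger and Gromov [CG]. The additional ingredient is Lemma 2, which removes the need for curvature bounds. Theorem C combines surgery, in the spirit of Farb and Weinberger, with a conical end and with shortcuts of the kind used by Lee–Topping [LT] and Kazaras–Xu [KX].

## 2. Results used

We use the standard facts that $\log\operatorname{sys}$ is Lipschitz for $d_T$, and that $d_T$ is the proper geodesic metric induced by the continuous norm $\|\cdot\|_T$. We also use the following.

**(F1)** [Mc, Theorem 1.1]. There is a mapping class group invariant Kähler metric $h_0$ on $\mathcal T$ that is bi-Lipschitz to $\|\cdot\|_T$. It has bounded sectional curvature, injectivity radius bounded below, and finite covolume. Its Kähler form is $\omega=d\theta$ with $\theta$ bounded.

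**(F2)** [Hv; Hr; ACG, Chapter XV]. The space $\mathcal T$ is the interior of a manifold with corners $\widehat{\mathcal T}$, on which the mapping class group acts properly and cocompactly. The quotient is the real oriented blow-up of the Deligne–Mumford compactification along its boundary. The faces of $\widehat{\mathcal T}$ are indexed by isotopy classes of essential simple closed curves, and at most $k$ meet at a point. The boundary $\partial\widehat{\mathcal T}$ is homotopy equivalent to the curve complex, hence to a wedge of $(2g-2)$-spheres. In particular it is simply connected.

**(F3)** [LSY; Wo]. Near a boundary point, let $r_je^{i\vartheta_j}$ be the plumbing parameters and $y$ the remaining coordinates. Put $x_j=\log\log(1/r_j)$. The Teichmüller metric is comparable to the asymptotic Poincaré metric, and
$$\|\cdot\|_T^2\asymp\sum_j(dx_j^2+e^{-2x_j}d\vartheta_j^2)+|dy|^2,\qquad \operatorname{sys}\asymp e^{-\max x_j}.$$
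Integrating gives
$$\operatorname{vol}_{h_0}(M\setminus M_\varepsilon)\le C(g)\,\varepsilon\,\operatorname{vol}_{h_0}(M).\tag{1}$$

**(F4)** [Mi, Theorem 6.1]. There are $\varepsilon_0,a_0>0$, depending only on $g$, such that the following holds. For any pants decomposition, Fenchel–Nielsen coordinates identify the region where all pants curves have length at most $\varepsilon_0$ with a product of $k$ horoballs in hyperbolic planes of curvature $-4$. On this region, $d_T$ differs by at most $a_0$ from the maximum of the $k$ hyperbolic distances.

**(F5)** Gromov's cube inequality [WXY2, Theorem 1.1]. If every pair of opposite faces of a Riemannian cube $[0,1]^n$ is at distance at least $\ell$, then $\min\operatorname{Sc}\le4\pi^2(n-1)/\ell^2$.

**(F6)** Let $W$ be a compact connected manifold of dimension $n\ge6$ with $(W,\partial W)$ $2$-connected. By Wall [Wa, Theorem 3], $W$ is built on $\partial W$ from handles of index at least $3$. Dually, it is built from the empty set by handles of index at most $n-3$. By Gajer's form of the Gromov–Lawson surgery theorem [Ga], $W$ therefore has a metric of positive scalar curvature that is a product near $\partial W$.

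## 3. Proof of Theorem A

In this section, constants $C,C_0,C_1,\dots$ depend only on $g$. We write $P\preceq Q$ for $P\le\Lambda^CQ$. Since $\Lambda\ge2$, this notation absorbs constant factors. By taking $\delta$ small we may assume that $\varepsilon$ is small.

### Setup

Pass to a finite cover so that $\Gamma$ is torsion-free. Scale $h$ up by a constant so that
$$h_0\le h\le\Lambda^Ch_0\quad\text{on }M_\varepsilon.$$
It suffices to prove the conclusion for the scaled metric. Modify $h$ outside $M_\varepsilon$ to make it complete.

Let $D$ be the spin Dirac operator of $h$ on the contractible manifold $\mathcal T$, and let $\mathbf c$ denote Clifford multiplication. For real $z$, twist $D$ by the connection $d+iz\theta$ on the trivial line bundle. The resulting operator is essentially self-adjoint, and
$$D_z=D+iz\,\mathbf c(\theta),\qquad D_z^2=\nabla_z^*\nabla_z+\tfrac14\operatorname{Sc}_h+iz\,\mathbf c(\omega).\tag{2}$$
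Over $M_\varepsilon$ we have $|\mathbf c(\omega)|\le C$.

For a Schwartz function $\phi$, the operator $\phi(D_z)$ has a smooth kernel $\phi(D_z)(x,y)$. Adding an exact form to $\theta$ conjugates $D_z$ by a function of modulus one. This changes neither the norm of the kernel nor its values on the diagonal. Each $\gamma\in\Gamma$ lifts to the spinor bundle up to sign, and $\gamma^*\theta-\theta$ is exact. Hence $|\phi(D_z)(x,y)|$ is invariant under the diagonal action of $\Gamma$, and the pointwise traces below descend to $M$.

Stokes' theorem applied to $f^2\theta\wedge\omega^{k-1}$ gives
$$\int f^2\,dv_{h_0}\le C\int|df|_{h_0}^2\,dv_{h_0}$$
for compactly supported Lipschitz functions $f$ on $\mathcal T$. So $\int f^2dv_h\preceq\int|df|_h^2dv_h$ if $f$ is supported over $M_\varepsilon$.

Put $a=\Lambda^{-C_0}$ with $C_0$ large, so that in particular $ka\le1$. **Assume for contradiction that $\operatorname{Sc}_h\ge-a$ on $M_\varepsilon$.** If $C_0$ is large enough, then (2) and Kato's inequality give
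$$\|\psi\|_2^2\preceq\|D_z\psi\|_2^2\qquad(0\le z\le ka)\tag{3}$$
for all compactly supported smooth spinors $\psi$ supported over $M_\varepsilon$.

By (F1), fix $r_0\in(0,1]$ such that $h_0$ is uniformly comparable to the Euclidean metric in normal coordinates on every $h_0$-ball $B(x,r_0)\subset\mathcal T$. Choose $C_1$ so that $B(x,r_0)$ lies over $M_\varepsilon$ for every $x$ in
$$N=\{\operatorname{sys}>C_1\varepsilon\}\subset\mathcal T.$$
Finally, put $\|\phi\|_*=\sup_\lambda(1+|\lambda|)^{n+1}|\phi(\lambda)|$.

### Two kernel estimates

**Lemma 1.** *For Schwartz $\phi$, $x,y\in N$, $z\in\mathbb R$ and $0<s\le1$,*
$$|\phi(sD_z)(x,y)|\preceq s^{-n}(1+s^2|z|)^k\,\|\phi\|_*.$$

*Proof.* We use Moser's mean value inequality. Suppose that $f\ge0$ is a Lipschitz weak subsolution of $-\operatorname{div}(A\nabla f)\le Ef$ on a Euclidean unit ball, where $E^{-1}\le A\le E$. Then $f(0)^2\le CE^C\int f^2$. The dependence on $E$ is polynomial because the $j$-th step of the iteration costs a factor $(C^jE^C)^{1/p_j}$, and the exponents $p_j$ grow geometrically.

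Let $\psi$ lie in the spectral subspace of $D_z$ for $[-\mu,\mu]$. On $\mathcal T\times\mathbb R$, the spinor $\Psi(\cdot,t)=\cosh(tD_z)\psi$ satisfies $(-\partial_t^2+D_z^2)\Psi=0$. By (2) and Kato's inequality,
$$d^*d|\Psi|\le C(1+|z|)|\Psi|$$
weakly over $M_\varepsilon\times\mathbb R$, for the metric $h+dt^2$.

Apply the mean value inequality in $h_0$-normal coordinates, on the ball about $(x,0)$ of radius $r=r_0(1+\mu^2+|z|)^{-1/2}$. After rescaling to the unit ball we have $E\preceq1$. Also $\|\Psi(\cdot,t)\|_2\le\cosh(1)\|\psi\|_2$ for $|t|\le r$. Hence
$$|\psi(x)|^2\preceq r^{-n}\|\psi\|_2^2\preceq(1+\mu^2+|z|)^k\|\psi\|_2^2.$$

Consequently, for a bounded function $\beta$ supported in $[-\mu,\mu]$,
$$|\beta(D_z)(x,y)|\preceq(1+\mu^2+|z|)^k\sup|\beta|.$$
Decompose $\phi(s\,\cdot)$ into dyadic pieces, with $\mu=2^j/s$ for $j\ge0$. The $j$-th piece has supremum at most $C2^{-j(n+1)}\|\phi\|_*$. Summing over $j$ proves the lemma. ∎

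For a function $F$ of $z$, define the $k$-th finite difference
$$\Delta^kF=\sum_{j=0}^k(-1)^{k-j}\binom kjF(ja).$$
The next lemma shows that this operation cancels the singular factor $s^{-n}$.

**Lemma 2.** *Let $\phi_0(\lambda)=\lambda e^{-\lambda^2}$. Then $|\Delta^k\phi_0(sD_z)(x,x)|\preceq1$ for all $x\in N$ and all $s>0$.*

*Proof.* For $s\ge1$, apply Lemma 1 at scale $1$ to $\phi_0(s\,\cdot)$, noting that $\|\phi_0(s\,\cdot)\|_*\le\|\phi_0\|_*$.

Now let $s\le1$. We claim that for every Schwartz function of the form $\phi(\lambda)=\int_{-b}^b\hat\phi(t)e^{it\lambda}dt$, with $b\ge1$,
$$|\Delta^k\phi(sD_z)(x,x)|\preceq b^n\|\phi\|_*.\tag{4}$$
This suffices. Indeed, a smooth dyadic partition of $\hat\phi_0$ gives $\phi_0=\sum_{j\ge1}\phi_j$, with $\operatorname{supp}\hat\phi_j\subset[-2^j,2^j]$ and $\|\phi_j\|_*\le C2^{-j(n+1)}$.

If $4bs>r_0$, then (4) follows from Lemma 1. So assume $4bs\le r_0$.

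The radial primitive $\theta'$ of $\omega$ on $B(x,r_0)$ satisfies $|\theta'|_h\le Cd_{h_0}(x,\cdot)$. After adding an exact form to $\theta$, we may assume that $\theta=\theta'$ on $B(x,3bs)$. Cut off $\theta'$ to obtain a compactly supported form $\theta''$ that equals $\theta$ on $B(x,3bs)$ and satisfies $|\theta''|_h\le Cbs$.

For complex $z$, put $D_z''=D+iz\,\mathbf c(\theta'')$. This is a bounded perturbation of $D$. Thus $e^{itD_z''}$ is entire in $z$, and its norm is at most $e^{Cbs|t||\operatorname{Im}z|}$. For smooth spinors $u,v$ with compact support in $N\cap B(x,bs)$, set
$$H(z)=\int_{-b}^b\hat\phi(t)\langle e^{itsD_z''}u,v\rangle\,dt.$$
Then $H$ is entire, and $|H(z)|e^{-\tau|\operatorname{Im}z|}$ is bounded, where $\tau=C_2b^2s^2$ and $C_2\ge1$. Note that $s^2\le\tau\le C$.

For real $z$, finite propagation speed and $h\ge h_0$ give $H(z)=\langle\phi(sD_z)u,v\rangle$. So Lemma 1 gives, on the real axis,
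$$|H(z)|\le K(1+\tau|z|)^k,\qquad K\preceq s^{-n}\|\phi\|_*\|u\|_1\|v\|_1.$$

The function $H(z)e^{i\tau z}(\tau z+i)^{-k}$ is bounded and holomorphic on the upper half-plane. By the Phragmén–Lindelöf principle, it is bounded there by $2^kK$. The lower half-plane is treated symmetrically. Hence $|H|\le CK$ within distance $1/\tau$ of $[0,1]$.

Cauchy's estimate now gives $|H^{(k)}|\le CK\tau^k$ on $[0,1]$. Since $ka\le1$ and $n=2k$,
$$|\Delta^kH|\le CK\tau^k\preceq b^n\|\phi\|_*\|u\|_1\|v\|_1.$$
Letting $u$ and $v$ tend to point masses at $x$ proves (4). ∎

### The index argument

Write $\mathcal V=\operatorname{vol}_{h_0}(M)$. Since $\log\operatorname{sys}$ is Lipschitz, there is $\chi\in C_c^\infty(N/\Gamma,[0,1])$ with $|d\chi|_h\le C$ and $\chi=1$ on $M_{C\varepsilon}$. By (1),
$$\operatorname{vol}_h(\operatorname{supp}d\chi)\preceq\varepsilon\mathcal V,\qquad\int_M\chi^2\omega^k\ge\mathcal V/2.\tag{5}$$
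Define
$$I_z(s)=\int_M\chi^2\operatorname{str}e^{-s^2D_z^2}(x,x)\,dv_h.$$

*Small time.* By the local index theorem [BGV, Chapter 4],
$$I_z(0+)=\int_M\chi^2\,\widehat A(h)\wedge e^{\pm z\omega/2\pi}.$$
This is a polynomial in $z$ of degree $k$. The operator $\Delta^k$ kills all lower-degree terms, and therefore all terms that involve the curvature of $h$. Thus
$$|\Delta^kI_z(0+)|=\Big(\frac a{2\pi}\Big)^k\int_M\chi^2\omega^k\succeq\mathcal V.\tag{6}$$

*Variation in time.* Let $J$ be the vector field that sends a covector $\xi$ at $x$ to $\operatorname{str}\big(\mathbf c(\xi)\phi_0(sD_z)(x,x)\big)$. The operator $\phi_0(sD_z)$ is odd and commutes with $D_z$. Differentiating its kernel in both variables therefore gives
$$\operatorname{div}J=2\operatorname{str}\big(D_z\phi_0(sD_z)\big)(x,x)=-\partial_s\operatorname{str}e^{-s^2D_z^2}(x,x).$$
Hence
$$I_z'(s)=\int_M\operatorname{str}\big(\mathbf c(d(\chi^2))\,\phi_0(sD_z)(x,x)\big)\,dv_h.$$
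By Lemma 2 and (5),
$$|\Delta^kI_z(s)-\Delta^kI_z(0+)|\preceq s\,\varepsilon\mathcal V.\tag{7}$$

*Large time.* Let $s\ge1$ and $0\le z\le ka$. By (3) and density, every $\psi$ in the domain of $D_z$ satisfies
$$\|\chi\psi\|_2^2\preceq\|\chi D_z\psi\|_2^2+\big\||d\chi|\psi\big\|_2^2.$$
Apply this to the columns of $e^{-s^2D_z^2/2}(\cdot,y)$, sum over the columns, and integrate $y$ over a fundamental domain. The norms of the kernels are $\Gamma$-invariant, so we may instead integrate $x$ over a fundamental domain and $y$ over $\mathcal T$. This yields
$$\int_M\chi^2\operatorname{tr}e^{-s^2D_z^2}\preceq\int_M\chi^2\operatorname{tr}\big(D_z^2e^{-s^2D_z^2}\big)+\int_M|d\chi|^2\operatorname{tr}e^{-s^2D_z^2},$$
with all kernels evaluated on the diagonal.

We have $\|\lambda^2e^{-s^2\lambda^2}\|_*\le Cs^{-2}$ and $\|e^{-s^2\lambda^2}\|_*\le C$. The heat kernel is positive semidefinite on the diagonal, so its trace bounds the absolute value of its supertrace. Lemma 1 and (5) give
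$$|I_z(s)|\preceq(s^{-2}+\varepsilon)\mathcal V.\tag{8}$$

*Conclusion.* Combine (6), (7) and (8) at $s=\varepsilon^{-1/3}$. We obtain $1\le\Lambda^{C_3}\varepsilon^{2/3}$. If $\delta<2/(3C_3)$, this contradicts $2\le\Lambda\le\varepsilon^{-\delta}$. Therefore $\min_{M_\varepsilon}\operatorname{Sc}_h<-\Lambda^{-C_0}$. Taking also $\delta\le1/C_0$ proves Theorem A. ∎

## 4. Proof of Theorem B

Let $X\in\mathcal T$. By Bers' theorem and the collar lemma, $X$ has a pants decomposition whose curves have disjoint collars of modulus at least $m_0(g)>0$. Stretch these collars by a fixed large factor. The core of an annulus of modulus $m$ has geodesic length at most $\pi/m$. We therefore obtain a point $X'$ in a region as in (F4), with $d_T(X,X')\le a_1(g)$.

Write $X'=(z_1,\dots,z_k)$ and put $b=R/3$. Let $w_j$ be the point at distance $\sqrt2\,b$ from $z_j$ in the direction of the centre of the $j$-th horoball. In orthonormal coordinates on the tangent plane at $w_j$, set
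$$Q_j=\exp_{w_j}([-b,b]^2).$$
This square lies in the horoball, within distance $2\sqrt2\,b$ of $z_j$. Its opposite sides are at distance at least $2b$, because $\exp_{w_j}^{-1}$ is $1$-Lipschitz.

By (F4), the cube $Q=\prod Q_j$ lies within Teichmüller distance $\frac{2\sqrt2}3R+a_0+a_1$ of $X$. Its opposite faces are at Teichmüller distance at least $\frac23R-a_0$. For $R\ge R_0(g)$, the first quantity is at most $R$ and the second is at least $R/2$. Opposite faces are then at $h$-distance at least $\varphi(R/2)$, and (F5) proves the theorem. ∎

## 5. Proof of Theorem C

Constants may now depend on $\Gamma$ and $\eta$. We may assume $\eta\le1/10$, and it suffices to prove part 2 with $10\eta$ in place of $\eta$.

### Step 1. The end is dominated by a cone

**Lemma 3.** *There is a compact smooth domain $W\subset M$, with boundary $\Sigma$, such that $(W,\Sigma)$ is $2$-connected and $M\setminus\operatorname{int}W\cong\Sigma\times[1,\infty)$. The diffeomorphism can be chosen so that, for any metric $\sigma$ on $\Sigma$, the cone metric $du^2+u^2\sigma$ satisfies*
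$$c\,u^{-2}\operatorname{sys}\,\|\cdot\|_{\rm cone}\le\|\cdot\|_T\le C\|\cdot\|_{\rm cone},\qquad u\le C(1+|\log\operatorname{sys}|).\tag{9}$$

*Proof.* Choose a smooth $\Gamma$-invariant metric $\hat h$ on $\widehat{\mathcal T}$. Choose an equivariant family of defining functions $r_\alpha:\widehat{\mathcal T}\to[0,e^{-e}]$ for the faces, equal to $e^{-e}$ outside a locally finite family of neighbourhoods of the faces. Put $x_\alpha=\log\log(1/r_\alpha)$.

Near each boundary point, the $r_\alpha$ that vanish there are part of a coordinate system. Patch the coordinate fields $\partial/\partial r_\alpha$ with an invariant partition of unity. For $A$ large, this gives an equivariant family of smooth vector fields $Z_\alpha$ on $\widehat{\mathcal T}$ with
$$Z_\alpha r_\beta=\delta_{\alpha\beta}\quad\text{wherever }x_\alpha,x_\beta>A-1.$$
By cocompactness, the $Z_\alpha$ and their first derivatives are $\hat h$-bounded.

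Call $\alpha$ *active* at a point if $x_\alpha>A$ there. For $A$ large, at most $k$ curves are active at any point. Define
$$|\xi|_1=|\xi|_{\hat h}+\sum_{\alpha\text{ active}}|dx_\alpha(\xi)|.$$
Near its face, $r_\alpha$ is a smooth positive multiple of the plumbing radius. So (F3) gives
$$c\operatorname{sys}\,|\xi|_1\le\|\xi\|_T\le C|\xi|_1.\tag{10}$$

Choose a smooth function $v$ with $v=0$ on $(-\infty,A]$, with $0<v'\le1$ on $(A,\infty)$, and with $v(x)=x-A-1$ for $x\ge A+2$. Put
$$w(x)=v(x)\frac d{dx}e^{-e^x},\qquad V=\sum_\alpha w(x_\alpha)Z_\alpha,\qquad f=\sum_\alpha v(x_\alpha).$$
Both $V$ and $f$ descend to $M$, where $f$ is proper. We have $Vx_\alpha=v(x_\alpha)$ wherever $x_\alpha>A-1$. Hence $0\le Vf\le f$, and $Vf>0$ where $f>0$. So the flow $\Phi_t$ of $V$ is complete. The set of active curves is constant along each orbit.

Let $\xi_t=d\Phi_t(\xi)$. For active $\alpha$, the bounds $0\le v'\le1$ give
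$$|dx_\alpha(\xi_t)|\le\max(1,e^t)\,|dx_\alpha(\xi)|.$$
Since $w'$ is bounded, the linearized flow equation gives
$$\Big|\frac d{dt}|\xi_t|_{\hat h}\Big|\le C\sum_{\alpha\text{ active}}\Big(|dx_\alpha(\xi_t)|+|w(x_\alpha)|\,|\xi_t|_{\hat h}\Big).$$
Along an orbit, $w(x_\alpha)=dr_\alpha/dt$ has constant sign, so $\int|w(x_\alpha)|\,dt\le1$. Gronwall's inequality yields
$$|\xi_t|_1\le Ce^t|\xi|_1,\qquad|\xi_{-t}|_1\le C(1+t)|\xi|_1\qquad(t\ge0).\tag{11}$$

Set $W=\{f\le k\}$ and $\Sigma=\{f=k\}$. The map $(p,u)\mapsto\Phi_{\log u}(p)$ is a diffeomorphism from $\Sigma\times[1,\infty)$ onto $\{f\ge k\}$. Its differential sends $\xi+\lambda\partial_u$ to $d\Phi_{\log u}(\xi+\lambda V/u)$. By (11), the $|\cdot|_1$-norm of this vector lies between
$$c\,u^{-2}(u|\xi|_\sigma+|\lambda|)\quad\text{and}\quad C(u|\xi|_\sigma+|\lambda|).$$
Together with (10), this proves the norm estimates in (9).

At each point of $\Sigma$, some $v(x_\alpha)$ is at least $1$. The flow multiplies that term by $e^t$ for $t\ge0$. Thus $u\le f\le C(1+|\log\operatorname{sys}|)$, by (F3).

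It remains to check connectivity. The sets $\Sigma\times[u,\infty)$ and the deleted collars of $\partial\widehat{\mathcal T}/\Gamma$ form two cofinal systems of neighbourhoods of infinity in $M$. Within each system, the inclusions are homotopy equivalences. Interleaving the systems shows that inclusions between them are also homotopy equivalences. So the preimage of $\Sigma$ in $\mathcal T$ is homotopy equivalent to $\partial\widehat{\mathcal T}$, and is connected and simply connected by (F2). The preimage of $W$ is contractible, because $M$ deformation retracts to $W$. Hence $(W,\Sigma)$ is $2$-connected. ∎

### Step 2. A dominating metric of positive scalar curvature

Since $n\ge6$, (F6) gives a metric of positive scalar curvature on $W$ that equals $du^2+\sigma$ near $\Sigma$. By uniqueness of collars, we may use the collar given by the flow. Note that $\operatorname{Sc}_\sigma>0$.

Choose a smooth nondecreasing function $\zeta$ on $[1,\infty)$ that vanishes near $1$ and has $\zeta'=1$ on $[2,\infty)$. Extend the metric over the end by $du^2+F(u)^2\sigma$, where $F=1+\kappa\zeta$. Its scalar curvature is
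$$F^{-2}\big(\operatorname{Sc}_\sigma-(n-1)(n-2)F'^2-2(n-1)FF''\big).$$
For small $\kappa>0$ this is at least $cu^{-2}$, and $F\asymp u$.

Multiply the metric by a large constant and call the result $h$. By (9), and because $\log\operatorname{sys}$ is Lipschitz,
$$\eta^{-1}\|\cdot\|_T\le\|\cdot\|_h\le L\|\cdot\|_T,\qquad\operatorname{Sc}_h\ge c(1+\rho)^{-2},\tag{12}$$
where $L=C(1+|\log\operatorname{sys}|)^2/\operatorname{sys}$.

This already proves parts 1 and 3, and disproves (LW1). To obtain part 2, we shorten a network of curves.

### Step 3. Shortening one circle

Let $\gamma\subset M$ be an embedded circle. On a closed tubular neighbourhood of $\gamma$, let $\nu$ be an $h$-unit vector field that is tangent to $\gamma$ along $\gamma$, and let $b>0$ be a smooth function. For $t\in[0,1]$, define
$$h^t=e^{-2tb}h|_{\mathbb R\nu}\oplus e^{2tb}h|_{\nu^\perp}.$$

**Lemma 4.** *There is a smooth function $f$ with values in $[0,1]$, equal to $1$ on $\gamma$ and supported in an arbitrarily small neighbourhood of $\gamma$, such that the metric $h'(p)=h^{f(p)}(p)$ satisfies $\operatorname{Sc}_{h'}\ge\frac12\operatorname{Sc}_h$.*

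*Proof.* Since $M$ is orientable, there are Fermi coordinates $(s,x)\in\gamma\times\mathbb R^m$, where $m=n-1\ge5$. We take $f=f(x)$.

The second-order part of the scalar curvature of a metric $G$ is $G^{ij}G^{pq}(\partial_i\partial_pG_{jq}-\partial_i\partial_jG_{pq})$. The remaining part is quadratic in first derivatives. Put $G=h^t$ and $\dot G=\partial_th^t$, both evaluated at $t=f$, and raise indices with $G$. Then
$$\operatorname{Sc}_{h'}=\operatorname{Sc}_h+\big(\dot G^{ij}-G^{ij}\operatorname{tr}_G\dot G\big)\partial_i\partial_jf+O(f+|df|+|df|^2),$$
with constants independent of $f$.

Along $\gamma$ we have $h^t=e^{-2tb}ds^2+e^{2tb}|dx|^2$. There, the coefficient of $\partial_i\partial_jf$ in the $x$-directions is $-2(m-2)be^{-2tb}\delta^{ij}$. Write $\Delta_x=\sum\partial_{x_i}^2$. Wherever $\Delta_xf\le0$, we obtain
$$\operatorname{Sc}_{h'}-\operatorname{Sc}_h\ge-c\,\Delta_xf-C\big(f+|df|+|df|^2+|x||\partial^2f|\big).\tag{13}$$

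For $\beta,\tau\in(0,1)$, put
$$q=|x|^2+\tau^2,\qquad y=(e^{1/\beta}-1)\,\tau q^{-1/2},\qquad f_0=\beta\log(1+y),\qquad Z=\frac y{1+y}.$$
Then $0<f_0\le1$ and $f_0(0)=1$. Using $\Delta_xq^{-1/2}\le-(m-3)q^{-3/2}$, direct differentiation gives
$$-\Delta_xf_0\ge\beta Z/q,\qquad|df_0|\le\beta Zq^{-1/2},\qquad|\partial^2f_0|\le C\beta Z/q.$$
The inequality $\log(1+y)\le Z(1+\log(1+y))$ gives $f_0\le2Z$. So for $f=f_0$, the right side of (13) is at least
$$\frac{\beta Z}q\Big(c-C\big(q/\beta+q^{1/2}+\beta\big)\Big).$$
Fix $\beta$ small, and then fix $r_1$ small. This expression is then nonnegative whenever $|x|\le r_1$ and $\tau\le r_1$.

Let $f=\chi f_0$, where $\chi(x)$ is a fixed cutoff supported in $|x|<r_1$ and equal to $1$ on $|x|\le r_1/2$. As $\tau\to0$, the function $f$ tends to $0$ in $C^2$ on $|x|\ge r_1/2$. So every sufficiently small $\tau$ works. ∎

Now choose $b$ smooth with
$$(1+\eta)\|\nu\|_T\le e^{-b}\le(1+2\eta)\|\nu\|_T.$$
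By (12), $b>0$. For a tangent vector $\xi=\lambda\nu+\xi^\perp$ and $t\in[0,1]$,
$$\|\xi\|_T\le\frac{e^{-tb}|\lambda|}{1+\eta}+\eta\,e^{tb}\|\xi^\perp\|_h\le\big((1+\eta)^{-2}+\eta^2\big)^{1/2}\|\xi\|_{h^t}\le\|\xi\|_{h^t}.$$
Also $e^b\le L$. Therefore, whatever the support of $f$,
$$\|\cdot\|_T\le\|\cdot\|_{h'}\le L\|\cdot\|_h,\qquad\|\dot\gamma\|_{h'}\le(1+2\eta)\|\dot\gamma\|_T.\tag{14}$$

### Step 4. The network

Choose a locally finite cover of $M$ by relatively compact, strongly convex $h$-balls $U_i$ of diameter less than $\eta$. Consider the $\Gamma$-orbits of pairs $(U,U')$ of lifts of these balls with $d_T(U,U')\le1$.

For each orbit, choose a smooth path from $U$ to $U'$ of Teichmüller length less than $d_T(U,U')+\eta$. Project it to $M$, and close it up by a return path running close to it. These loops form a locally finite family, because $d_T$ is proper and $\Gamma$ acts properly. By general position, we may take them to be pairwise disjoint embedded circles while keeping the strict length bounds. Give them pairwise disjoint, locally finite tubular neighbourhoods.

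Let $L_i=\sup_{U_i}L$. In $U_i$, choose a finite set that is $(\eta/L_i)$-dense for $h$ and misses the circles. Join each pair of its points by a path in $U_i$ that has $h$-length less than $\eta$ and misses the circles. The union of these auxiliary paths, over all $i$, is closed and disjoint from the circles.

Apply Lemma 4 to every circle, with supports that avoid the auxiliary paths. Call the resulting smooth metric $h'$. By (12) and (14),
$$\|\cdot\|_T\le\|\cdot\|_{h'}\le L^2\|\cdot\|_T\le C\operatorname{sys}^{-3}\|\cdot\|_T,\qquad\operatorname{Sc}_{h'}\ge c(1+\rho)^{-2}.$$
In particular, $h'$ is complete and $d_{h'}\ge d_T$.

Any two points of $U_i$ are joined inside $U_i$ by a path of $h'$-length at most $3\eta$. Indeed, each is within $h'$-length $\eta$ of the finite set, and the lengths of the auxiliary paths are unchanged. The same holds in every lift of $U_i$.

Let $X,Y\in\mathcal T$ with $d_T(X,Y)\le1$, and choose lifted balls $U\ni X$ and $U'\ni Y$. Travelling along the shortened path from $U$ to $U'$ gives
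$$d_{h'}(X,Y)\le6\eta+(1+2\eta)\big(d_T(X,Y)+\eta\big)\le d_T(X,Y)+10\eta.$$
For general $X,Y$, divide a Teichmüller geodesic into at most $d_T(X,Y)+1$ pieces of length at most $1$. This gives $d_{h'}\le(1+10\eta)d_T+10\eta$, and proves Theorem C. ∎

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[BBF] M. Bestvina, K. Bromberg, K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, *Publ. Math. IHÉS* 122 (2015).

[BC] F. Bei, S. Cecchini, Geometric rigidity via almost-harmonic twisted spinors, arXiv:2606.19567.

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[CG] J. Cheeger, M. Gromov, Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds, *J. Differential Geom.* 21 (1985).

[F] B. Farb, Some problems on mapping class groups and moduli space, *Proc. Sympos. Pure Math.* 74 (2006).

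[Ga] P. Gajer, Riemannian metrics of positive scalar curvature on compact manifolds with boundary, *Ann. Global Anal. Geom.* 5 (1987).

[Gr] M. Gromov, Kähler hyperbolicity and $L_2$-Hodge theory, *J. Differential Geom.* 33 (1991).

[Hr] J. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, *Invent. Math.* 84 (1986).

[Hv] W. Harvey, Boundary structure of the modular group, *Ann. of Math. Stud.* 97 (1981).

[KX] D. Kazaras, K. Xu, Codimension 2 drawstrings with scalar curvature lower bounds, arXiv:2501.09149.

[Le] E. Leuzinger, Reduction theory for mapping class groups and applications to moduli spaces, *J. Reine Angew. Math.* 649 (2010).

[LSY] K. Liu, X. Sun, S.-T. Yau, Canonical metrics on the moduli space of Riemann surfaces I, II, *J. Differential Geom.* 68 (2004), 69 (2005).

[LT] M.-C. Lee, P. Topping, Metric limits of manifolds with positive scalar curvature, arXiv:2203.01223.

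[LW] K. Liu, Y. Wu, On positive scalar curvature and moduli of curves, *J. Differential Geom.* 111 (2019), 315–338; arXiv:1506.03006.

[Mc] C. McMullen, The moduli space of Riemann surfaces is Kähler hyperbolic, *Ann. of Math.* 151 (2000), 327–357.

[Mi] Y. Minsky, Extremal length estimates and product regions in Teichmüller space, *Duke Math. J.* 83 (1996).

[Wa] C. T. C. Wall, Geometrical connectivity I, *J. London Math. Soc.* (2) 3 (1971).

[Wo] S. Wolpert, The hyperbolic metric and the geometry of the universal curve, *J. Differential Geom.* 31 (1990).

[Wu] Y. Wu, Scalar curvatures of Hermitian metrics on the moduli space of Riemann surfaces, arXiv:1504.07122.

[WXY1] J. Wang, Z. Xie, G. Yu, Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension, arXiv:2101.11584.

[WXY2] J. Wang, Z. Xie, G. Yu, A proof of Gromov's cube inequality on scalar curvature, arXiv:2105.12054.

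[WZ] J. Wang, B. Zhu, Sharp bottom spectrum and scalar curvature rigidity, arXiv:2408.08245.
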